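\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\TT{\mathbb{T}}
\def\T{\mathbf{T}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}_0}
\def\K{\mathcal{K}}
\def\RR{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\W{\mathcal{W}}
\def\m{\mathfrak{m}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\def\tO{\widetilde O}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\title{\Large\bf The Fleming--Viot limit of a population\\ with chaotic density regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

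\begin{document}
\maketitle

\begin{abstract}
We study a multi-type birth and death process with about $N$ individuals and fast density regulation. The densities may follow any hyperbolic attractor: an equilibrium, a limit cycle or a strange attractor. Heritable traits change the birth and death rates by a relative amount $N^{-1/2}$, around a point where the mean selection gradient vanishes. We prove that the trait distribution converges to a Fleming--Viot process with frequency-dependent selection and white-noise selection, and that the martingale problem for this process is well posed. The model has no random environment. The white noise is produced by the density dynamics, and its covariance is given by a Green--Kubo formula. It vanishes exactly when the selection gradient integrates to zero along every periodic orbit of the attractor. Thus the classical Fleming--Viot description holds for equilibria and cycles, and fails for generic traits on every hyperbolic strange attractor. The flow is not assumed to be mixing.
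\end{abstract}

\noindent Keywords: density dependence; Fleming--Viot process; chaos; fluctuating selection; linear response; diffusion approximation.\\
Mathematics Subject Classification (2020): 60J68; 60F17; 37D20; 92D15.

\section{Introduction}

In ecological models the birth and death rates of an individual depend on the abundances of its own and other species. The standard models of population genetics leave out this feedback and fix the population size. It is natural to ask when the second description follows from the first, and what replaces it when it does not.

Gupta \cite{Gupta} answered the first question for populations that are driven quickly to a stable equilibrium. He showed that if there are about $N$ individuals, and traits change the rates by a relative amount $1/N$, then over about $N$ generations the trait distribution follows a Fleming--Viot process. Forien, Schertzer, Talyig\'as and Tourniaire \cite{FSTT} have since obtained the neutral limit and the effective population size for a general class of structured diffusion models. Andr\'e, Foutel-Rodier and Schertzer \cite{AFS} have obtained Kingman's coalescent for density-dependent branching processes. All three papers assume a stable equilibrium, and the first two rely on Katzenberger's reduction theorem \cite{Kat}. However, density regulation can also produce cycles and chaos \cite{May}. For a cycling resident, the invasion of a rare mutant is studied in \cite{BMST}.

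In this paper we find the diffusion limit for every hyperbolic attractor. We allow trait effects of size $N^{-1/2}$ around an \emph{evolutionarily singular} point, that is, a point at which the long-run selection gradient is zero \cite{GKMM}. Directional evolution stops at such points. Near them the mean fitness differences are quadratic in the trait effects, so $N^{-1/2}$ is the scale at which selection and genetic drift are comparable. The limit has three features.
\begin{enumerate}
\item Genetic drift acts at a constant rate. This rate is an average of squared reproductive values over the attractor.
\item Selection is frequency dependent, because the traits present in the population deform the attractor. The coefficient is a linear response of the attractor.
\item Selection has a white-noise component, although the rates are deterministic functions of the state. This component is absent for equilibria and cycles. On a strange attractor it is present for generic traits.
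\end{enumerate}

Diffusions with white-noise selection are classical \cite{KL,Gil}. In their existing derivations, such as \cite{BCM,BEK}, a random environment is part of the model. Experiments of Ascensao, Lok and Hallatschek \cite{ALH} suggest that chaotic population dynamics can produce frequency fluctuations of the same form. To our knowledge, Theorem \ref{thm} is the first derivation of such a diffusion from an individual-based model with no external noise.

The problem is one of homogenization with a chaotic fast variable. Dolgopyat \cite{Dol} proved diffusion limits for deterministic systems with fast hyperbolic maps. Kelly and Melbourne \cite{KM} treated fast hyperbolic flows that do not feel the slow variable. Engel, Gkogkas and Kuehn \cite{EGK} treated coupled flows by adding a noise that is removed after homogenization. In our model the fast variable is a jump process on a lattice, and the slow variable is a measure. The demographic noise, the feedback on the fast variable and the speed of the slow variable all have the same size $N^{-1/2}$, so the limits cannot be taken one at a time. Moreover, each derivative of the relevant corrector costs a factor $N^{1/2}$. As a result, even the third-order term in the expansion of the jumps cannot be discarded by a pointwise estimate.

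We handle this by estimating the correctors in two norms. One is the supremum norm. The other is an anisotropic Sobolev norm, of the kind introduced by Faure, Roy and Sj\"ostrand \cite{FRS,FS}, in which the bounds are uniform in the noise. For Anosov flows, uniform bounds of this kind are due to Dyatlov and Zworski \cite{DZ}, and we prove the version for attractors that we need. Linear response for hyperbolic flows goes back to Ruelle \cite{Rue} and to Butterley and Liverani \cite{BL}. We pass from one norm to the other with a maximum principle in the spectral parameter, in the spirit of Tang and Zworski \cite{TZ}. The types are combined with reproductive values as weights, as in \cite{Gupta}. Our uniqueness proof combines the Doss--Sussmann transformation \cite{Doss} with a perturbation argument for Fleming--Viot operators in the spirit of Dawson and March \cite{DM}.

Uniform hyperbolicity is a real restriction, and we make no claim about other chaotic attractors. We also leave out the offspring dispersal and immigration mechanisms of \cite{Gupta}.

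Section \ref{sec:model} describes the model and states the results. Section \ref{sec:app} draws some consequences, and Section \ref{sec:proofs} contains the proofs. Two auxiliary lemmas are proved in the appendix.

\section*{Notation}

The space of probability measures on $E$ is $\mathcal P(E)$, with the weak topology. We write $\ip{f,\nu}=\int f\,d\nu$ and $\Cov_\nu(f,f')=\ip{ff',\nu}-\ip{f,\nu}\ip{f',\nu}$. The column vector of ones is $\one$, and $e_1$ is the first unit row vector. A row vector $c$ is \emph{balanced} if $c\one=0$. Constants $C,c>0$ may change from line to line. Convergence in distribution is denoted by $\Rightarrow$. Throughout, $\e=N^{-1/2}$, and $\tO(\e^b)$ means $O(\e^{b-\kappa})$ for every $\kappa>0$.

\section{Model description and the main result}\label{sec:model}

There are $q$ types of individuals. The types in $I=\{1,\dots,p\}$, where $1\le p\le q$, form the species whose evolution we follow. The remaining types, if any, belong to other species such as its prey or predators. Let $Nh_i$ be the number of individuals of type $i$, and call $h=(h_1,\dots,h_q)$ the \emph{density}. An individual with type in $I$ has a position in a compact metric space $E$, which may record a location, a genotype, or both. For $i\in I$, let $\nu_i\in\mathcal P(E)$ be the empirical distribution of the positions of type $i$.

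\subsection{The migration mechanism}

Let $E=E_1\times E_2$, where $E_1$ is a closed Riemannian manifold, possibly a point, and $E_2$ is any compact metric space. Let $\D$ be the algebra of functions whose derivatives of all orders in the $E_1$ variable are continuous on $E$. Individuals of type $i\in I$ move, or mutate, independently with generator
\[
B_i=D_i\Delta_{E_1}+J_i .
\]
Here $D_i\ge0$, and $J_i$ generates a jump process with bounded rates and maps $\D$ into itself.

\subsection{The density regulation mechanism}

Let $\beta_{ij}(h)$ be the basic rate at which type $i$ gives birth to type $j$, and let $\rho_i(h)$ be the basic death rate of type $i$. Put
\[
\theta_j(h)=\sum_i\beta_{ij}(h)h_i-\rho_j(h)h_j,\qquad
a_j(h)=\sum_i\beta_{ij}(h)h_i+\rho_j(h)h_j ,
\]
and let $\psi_t$ be the flow of the vector field $\theta$.

\begin{assumption}\label{as1}
(A) The functions $\beta_{ij}$ and $\rho_i$ are smooth on $(0,\infty)^q$. Each $\rho_i$ is positive, and each $\beta_{ij}$ is either positive or identically zero. We have $\beta_{ij}=0$ when exactly one of $i,j$ is in $I$. The directed graph on $I$ with edges $\{(i,j):\beta_{ij}>0\}$ is strongly connected.

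(B) The flow has a compact hyperbolic attractor $\Omega\subset(0,\infty)^q$, with basin $U$.
\end{assumption}

Part (B) means that $\Omega$ is a linearly stable equilibrium, or an attracting basic hyperbolic set in the sense of \cite{BR}. The second case includes linearly stable periodic orbits. We call $\Omega$ \emph{strange} if it is not a single orbit. We use three known facts, which are elementary for a single orbit.
\begin{itemize}
\item[(F1)] There is an invariant probability measure $\m$ on $\Omega$, the SRB measure, such that $t^{-1}\int_0^t\varphi(\psi_sh)\,ds\to\m(\varphi)$ for Lebesgue almost every $h\in U$ and all continuous $\varphi$ \cite{BR}.
\item[(F2)] Every smooth vector field that is $C^1$-close to $\theta$ has a hyperbolic attractor close to $\Omega$, whose basin contains any prescribed compact subset of $U$ (structural stability, see \cite{FH}).
\item[(F3)] For each H\"older exponent, the limit
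\[
\Sigma(\varphi,\varphi')=\lim_{t\to\infty}\frac1t\,\m\Big(\int_0^t\varphi\circ\psi_s\,ds\int_0^t\varphi'\circ\psi_s\,ds\Big)
\]
exists and is a bounded bilinear form on the H\"older functions with $\m$-mean zero \cite[Theorem 1.1]{KM}.
\end{itemize}

Let $M(h)$ be the $p\times p$ matrix with zero row sums and off-diagonal entries $M_{ji}=\beta_{ij}h_i/h_j$. Along a path $h(t)$, solve $\dot\Pi=M(h(t))\Pi$ with $\Pi(0)$ the identity. The matrices $\Pi(t)$ are stochastic. By strong connectivity, the entries of $\Pi(1)$ are bounded below, uniformly over paths in a given compact set. Hence
\begin{equation}\label{contr}
|c\,\Pi(t)|\le Ce^{-c_*t}|c|\quad\text{for balanced }c,
\end{equation}
with $c_*>0$. Write $\Pi(t,h)$ when the path is $\psi_th$. For $h\in U$ and a continuous balanced function $c$, define
\begin{equation}\label{wK}
w(h)=\lim_{t\to\infty}e_1\Pi(t,h),\qquad \K c(h)=\int_0^\infty c(\psi_th)\Pi(t,h)\,dt .
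\end{equation}
Note that $w=e_1+\K(e_1M)$. The number $w_i(h)$ is the total reproductive value of type $i$. When $\Omega$ is an equilibrium, $w_i/h_i$ is the function $\Lambda_i$ of \cite{Gupta}.

\subsection{The model with selection}

Fix a trait map $z:E\to\R^d$ with components in $\D$. For $i,j\in I$, an individual of type $i$ at $x$ gives birth to an individual of type $j$ at $x$, and dies, at the respective rates
\begin{equation}\label{rates}
\begin{gathered}
N\beta_{ij}(h)+z(x)\cdot\big(\sqrt N\beta^{(1)}_{ij}(h)+\beta^{(2)}_{ij}(h)\big),\\
N\rho_i(h)+z(x)\cdot\big(\sqrt N\rho^{(1)}_i(h)+\rho^{(2)}_i(h)\big).
\end{gathered}
\end{equation}
The perturbations are smooth and $\R^d$-valued, and $\beta^{(1)}_{ij}=\beta^{(2)}_{ij}=0$ when $\beta_{ij}=0$. The other types have rates $N\beta_{ij}(h)$ and $N\rho_i(h)$. For large $N$ these rates are nonnegative on any given compact subset of $U$. By Lemma \ref{lem:fast}, the definition of the process elsewhere does not matter. We denote the process by $(h^N,\nu^N_1,\dots,\nu^N_p)$.

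For $1\le\alpha\le d$, define a $p\times p$ matrix $G^\alpha$ and a function $g^\alpha$ by
\[
G^\alpha_{ji}=\frac{h_i}{h_j}\beta^{(1)}_{ij,\alpha}-\delta_{ij}\rho^{(1)}_{j,\alpha},\qquad g^\alpha=wG^\alpha\one .
\]
Define $G'^\alpha$ in the same way from $\beta^{(2)},\rho^{(2)}$. The vector $g(h)$ is the instantaneous selection gradient. If $p=1$, then $g=\beta^{(1)}_{11}-\rho^{(1)}_1$.

For small $\zeta\in\R^d$, replace $\beta,\rho$ by $\beta+\zeta\cdot\beta^{(1)}$ and $\rho+\zeta\cdot\rho^{(1)}$. Denote the resulting objects by $\theta_\zeta,a_\zeta,M_\zeta,w_\zeta,\m_\zeta$. The mean selection gradient in a population with trait $\zeta$ is
\[
S(\zeta)=\big(\m_\zeta(w_\zeta G^\alpha\one)\big)_{\alpha\le d}.
\]

\begin{assumption}\label{as2}
The point $\zeta=0$ is singular, that is, $S(0)=\m(g)=0$.
\end{assumption}

This is automatic if $\beta^{(1)}=\rho^{(1)}=0$, which is the weak selection scaling of \cite{Gupta}.

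\subsection{The main results}

We show in Section \ref{sec:pde} that $g$ is H\"older continuous on $\Omega$ and that $S$ is differentiable at $0$. The coefficients of the limit are
\begin{equation}\label{coef}
\begin{gathered}
\gamma=\m\Big(\sum_{j\in I}\frac{w_j^2a_j}{2h_j^2}\Big),\qquad
B=\sum_{j\in I}\m(w_j)B_j,\qquad s_\alpha=\m(wG'^\alpha\one),\\
R=DS(0),\qquad K_{\alpha\beta}=\m\big(\K(wG^\alpha-g^\alpha w)\,G^\beta\one\big),\qquad
\Sigma_{\alpha\beta}=\Sigma(g^\alpha,g^\beta).
\end{gathered}
\end{equation}
For $\nu\in\mathcal P(E)$ with mean trait $\bar z=\ip{z,\nu}$, define the fitness function
\[
\sigma_\nu(x)=z(x)\cdot(s+R\bar z)+(z(x)-\bar z)^TK(z(x)-\bar z).
\]

A \emph{cylinder function} on $\mathcal P(E)\times\R^d$ has the form $F(\nu,W)=\Phi(\ip{f_1,\nu},\dots,\ip{f_n,\nu},W)$. Here $f_k\in\D$, and $\Phi$ is smooth with bounded derivatives of all positive orders. Write $\Phi_k,\Phi_{kl}$ for the derivatives in the first $n$ variables, and set
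\begin{align*}
\W_\alpha F&=\sum_k\Phi_k\Cov_\nu(z_\alpha,f_k)+\partial_{W_\alpha}\Phi,\\
\mathbf A^\circ F&=\gamma\sum_{k,l}\Phi_{kl}\Cov_\nu(f_k,f_l)+\sum_k\Phi_k\big(\ip{Bf_k,\nu}+\Cov_\nu(\sigma_\nu,f_k)\big),\\
\mathbf AF&=\mathbf A^\circ F+\frac12\sum_{\alpha,\beta}\Sigma_{\alpha\beta}\W_\alpha\W_\beta F .
\end{align*}
The operators $\W_\alpha$ commute. A solution of the martingale problem for $\mathbf A$ is a continuous process $(\nu,W)$ with $W(0)=0$ such that $F(\nu,W)-\int_0^\cdot\mathbf AF\,dt$ is a martingale for every bounded cylinder function $F$. In Stratonovich form,
\begin{equation}\label{sde}
d\ip{f,\nu}=\big(\ip{Bf,\nu}+\Cov_\nu(\sigma_\nu,f)\big)dt+\Cov_\nu(z,f)\circ dW+d\mathcal M(f).
\end{equation}
Here $W$ is a Brownian motion with covariance $\Sigma$. The martingale $\mathcal M(f)$ is orthogonal to $W$ and has quadratic variation $2\gamma\int\Cov_\nu(f,f)\,dt$.

\begin{proposition}\label{prop:uniq}
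For each law of $\nu(0)$, the martingale problem for $\mathbf A$ has at most one solution in law.
\end{proposition}

Existence is part of the main theorem.

\begin{theorem}\label{thm}
Let Assumptions \ref{as1} and \ref{as2} hold. Suppose that $(h^N(0),\nu^N_1(0),\dots,\nu^N_p(0))$ converges in distribution to $(h(0),\nu_1(0),\dots,\nu_p(0))$, with $h(0)\in U$ almost surely. Let $t_N\to0$ and $Nt_N\to\infty$. Then
\[
\big(\nu^N_1,\dots,\nu^N_p\big)(\cdot+t_N)\Rightarrow(\nu,\dots,\nu)\quad\text{in }D_{\mathcal P(E)^p}[0,\infty),
\]
where $(\nu,W)$ is the solution of the martingale problem for $\mathbf A$ with $\nu(0)=\sum_iw_i(h(0))\nu_i(0)$.
\end{theorem}

If $\Omega$ is an equilibrium and $\beta^{(1)}=\rho^{(1)}=0$, then $R=K=\Sigma=0$, and $\gamma$, $B$ and $z\cdot s$ are the sampling, mutation and selection coefficients of \cite{Gupta}.

The origin of the new terms is easiest to see when $p=1$. Selection multiplies the weight of $x$ by $\exp\big(z(x)\cdot\sqrt N\int_0^tg(h^N)\,du\big)$. The density runs along the attractor at speed $N$, so the integral has central limit scaling, and this gives $W$. The mean trait shifts the vector field by $O(\e)$. This shifts the average of $g$ by $\e R\bar z$, which the factor $\sqrt N$ turns into a drift of order one.

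\section{Applications}\label{sec:app}

\subsection{When is the classical Fleming--Viot limit valid?}

When $\Sigma=0$, the limit is an ordinary Fleming--Viot process with mutation and frequency-dependent selection. In general the quadratic variation of $\ip{f,\nu}$ grows at rate
\[
2\gamma\Cov_\nu(f,f)+\Cov_\nu(z,f)^T\,\Sigma\,\Cov_\nu(z,f).
\]
The second term cannot be absorbed into an effective population size.

\begin{corollary}
(A) If $\Omega$ is an equilibrium or a periodic orbit, then $\Sigma=0$.

(B) If $\Omega$ is strange and $v\in\R^d$, then $v^T\Sigma v=0$ if and only if $v\cdot g$ has integral zero along every periodic orbit in $\Omega$. In the vector space of all $(\beta^{(1)},\rho^{(1)})$ satisfying Assumption \ref{as2}, those with $\Sigma=0$ form a closed subspace of infinite codimension.
\end{corollary}

\begin{proof}
In case (A), $\int_0^tg\circ\psi_s\,ds$ is bounded on $\Omega$. The first statement of (B) is the classical criterion for a centred H\"older function on a basic hyperbolic set to have zero variance (see \cite{Rat} and \cite[Chapters 3, 4 and 9]{PP}). The function $g$ depends linearly and continuously on $(\beta^{(1)},\rho^{(1)})$. The choice $\beta^{(1)}=0$, $\rho^{(1)}_i=-\varphi$ gives $g=\varphi$, for any smooth $\varphi$. Finally, $\Omega$ contains infinitely many periodic orbits, and their invariant measures together with $\m$ are linearly independent.
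\end{proof}

Strange attractors do occur in the model. Near a compact subset of the open orthant, any smooth vector field $\theta$ is obtained by taking $p=1$, $\rho_i=C$ and $\beta_{ij}=\delta_{ij}(C+\theta_i/h_i)$ with $C$ large. One may use, for instance, a suspended Plykin attractor with $q=3$.

\subsection{Two alleles}

Let $E=\{0,1\}$, let $z$ be the identity map, and suppose there is no mutation. The limiting frequency $x=\nu(\{1\})$ has generator
\[
\Big(\gamma x(1-x)+\frac\Sigma2x^2(1-x)^2\Big)\frac{d^2}{dx^2}
+x(1-x)\Big(s+Rx+\big(K+\tfrac\Sigma2\big)(1-2x)\Big)\frac d{dx}.
\]
For $R=K=0$ this is a diffusion of the type introduced for random environments in \cite{KL}. If also $s=0$, its scale density is $(\gamma+\Sigma x(1-x)/2)^{-1}$. Hence, for $\Sigma>0$, an allele with no mean advantage and initial frequency $x\in(0,1/2)$ fixes in the limiting process with probability greater than $x$.

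\section{Proofs}\label{sec:proofs}

\subsection{Uniqueness for the limiting martingale problem}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
\emph{Step 1: conditioning on $W$.} Let $(\nu,W)$ be a solution, with filtration $(\mathcal F_t)$. By L\'evy's theorem, $W$ is an $(\mathcal F_t)$-Brownian motion with covariance $\Sigma$. In particular it is independent of $\nu(0)$. The covariation of $F(\nu,W)$ with $W_\alpha$ is $\int\sum_\beta\Sigma_{\alpha\beta}\W_\beta F\,dt$.

For $\phi\in\D$, let $\tau_\phi\nu=e^{-\phi}\nu/\ip{e^{-\phi},\nu}$. Fix a rational $t_0$, and for $t\ge t_0$ put
\[
\phi_t=z\cdot(W(t)-W(t_0)),\qquad\varrho_t=\tau_{\phi_t}\nu(t).
\]
Let $F(\varrho)=\ip{f,\varrho^{\otimes n}}$, where $f=f_1\otimes\dots\otimes f_n$ with $f_l\in\D$. As a function of $(\nu(t),W(t))$, the quantity $F(\varrho_t)$ is annihilated by every $\W_\alpha$. It\^o's formula applies to it, as one sees by expanding the exponential in a power series. Therefore
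\begin{equation}\label{mart}
\mathcal N_t=F(\varrho_t)-F(\varrho_{t_0})-\int_{t_0}^t\mathbf A^\circ(F\circ\tau_{\phi_u})(\nu(u))\,du
\end{equation}
is a square integrable martingale orthogonal to $W$.

Let $\mathcal E$ be the stochastic exponential of $\int v\cdot dW$, where $v$ is deterministic, bounded and compactly supported. Then $\mathcal N\mathcal E$ is a martingale. So $\E[(\mathcal N_t-\mathcal N_u)Y\mathcal E_\infty]=0$ for $t_0\le u\le t$ and bounded $\mathcal F_u$-measurable $Y$. The variables $\mathcal E_\infty$ span a dense subspace of $L^2(\sigma(W))$. Using countably many $f$, $Y$, $u$, $t$, and then continuity, we conclude that for almost every path $W$ all the processes \eqref{mart} are martingales under the conditional law of $\nu$ given $W$. It suffices to show that, for a fixed continuous path $W$, this property and the initial law determine the law of $\nu$.

\emph{Step 2: the transformed generator.} Let $\dot F(x)$ and $\ddot F(x)$ be the first two derivatives of $b\mapsto F(\varrho+b(\delta_x-\varrho))$ at $b=0$. Let $\varrho=\tau_\phi\nu$ and $k(x)=e^{-\phi(x)}\ip{e^\phi,\varrho}$, so that $\varrho=k\nu$. Then
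\[
\tau_\phi\big(\nu+b(\delta_x-\nu)\big)=\varrho+\frac{bk(x)}{1-b+bk(x)}(\delta_x-\varrho).
\]
The two derivatives of $F\circ\tau_\phi$ are thus $k\dot F$ and $k^2\ddot F+2k(1-k)\dot F$. Write $B=\bar D\Delta_{E_1}+\bar J$ and
\[
e^\phi Be^{-\phi}=C_\phi+J_\phi,\qquad C_\phi=\bar D(\Delta_{E_1}-2\nabla\phi\cdot\nabla),
\]
where $J_\phi$ is given by a bounded signed kernel. We obtain
\begin{equation}\label{tilt}
\mathbf A^\circ(F\circ\tau_\phi)(\nu)=\gamma\ip{\ddot F,\varrho}+\ip{C_\phi\dot F,\varrho}
+\gamma\ip{(k-1)(\ddot F-2\dot F),\varrho}+\ip{(J_\phi+\sigma_\nu)\dot F,\varrho}.
\end{equation}

Consider an interval $[t_0,t_1]$ of length at most $\delta$ on which $|W(t)-W(t_0)|\le\delta$. Give a monomial $\ip{f',\varrho^{\otimes l}}$ the weight $2^l\|f'\|_\infty$, and let $\lambda_n=\gamma n(n-1)$. Each term of \eqref{tilt} is linear in $f$, and for small $\delta$ we have the following.
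\begin{itemize}
\item The first term is $-\lambda_nF$ plus monomials of degree $n-1$, of total weight at most $\lambda_n2^{n-1}\|f\|_\infty$.
\item The second term is $\ip{C^{(n)}_\phi f,\varrho^{\otimes n}}$, where $C_\phi^{(n)}$ is the sum of copies of $C_\phi$ acting on the $n$ variables.
\item Since $k(x)-1=\ip{e^{\phi-\phi(x)}-1,\varrho}$, the third term is a sum of monomials of degree at most $n+2$, of total weight at most $C\delta n^22^n\|f\|_\infty$.
\item The fourth term is a series of monomials of total weight at most $Cn2^n\|f\|_\infty$. Indeed, $\sigma_\nu$ is a polynomial in $z$ and $\bar z$, and $\bar z=\ip{ze^\phi,\varrho}\sum_{l\ge0}\ip{1-e^\phi,\varrho}^l$ has bounded total weight.
\end{itemize}

\emph{Step 3: contraction.} Take two laws with the property in Step 1, and suppose that they give $\nu(t')$ the same distribution for some $t'\in[t_0,t_1]$. Let $\mathsf d_n(t)$ be the difference of the two measures $\E[\varrho_t^{\otimes n}]$, and put
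\[
\mathsf d_*=\sup_{n\ge1}\ \sup_{t'\le t\le t_1}2^{-n}\|\mathsf d_n(t)\|_{TV}\le1 .
\]
By Step 2, for product functions $f$,
\[
\frac d{du}\ip{f,\mathsf d_n(u)}=\ip{(C^{(n)}_{\phi_u}-\lambda_n)f,\mathsf d_n(u)}+\ip{f,\mathsf r_n(u)},
\]
where $\|\mathsf r_n(u)\|_{TV}\le2^n\mathsf d_*(\lambda_n/2+C\delta n^2+Cn)$. The backward equation $\partial_uf_l+C_{\phi_u}f_l=0$ is either trivial or uniformly parabolic on the closed manifold $E_1$. Its solution with terminal value in $\D$ is $C^1$ in time with values in $\D$, and is given by a Markov kernel. Inserting products of such solutions gives Duhamel's formula, and hence
\[
\|\mathsf d_n(t)\|_{TV}\le\int_{t'}^te^{-\lambda_n(t-u)}\|\mathsf r_n(u)\|_{TV}\,du .
\]
Since $\gamma>0$, it follows that
\[
\mathsf d_*\le\mathsf d_*\Big(\frac12+C\sup_n(\delta n^2+n)\min(\delta,\lambda_n^{-1})\Big)\le\mathsf d_*\Big(\frac12+C\sqrt\delta\Big).
\]
So $\mathsf d_*=0$ for small $\delta$, and the laws of $\nu(t)$ agree on $[t',t_1]$. Any bounded time interval is covered by finitely many intervals $[t_0,t_1]$ of this kind. Thus one-dimensional distributions are unique from every starting time and starting law. Uniqueness of the finite-dimensional distributions follows by the usual induction \cite[Theorem 4.4.2]{EK}.
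\end{proof}

\subsection{Properties of the fast variables}

From now on we use \emph{fast time}, so that time $t$ means time $t/N$ of the model. We drop the superscript $N$. By tightness of the initial law, we may assume that $h(0)$ lies in a fixed compact subset of $U$.

\begin{lemma}\label{lem:fast}
Fix $T>0$, $f\in\D$ and a neighbourhood $U'$ of $\Omega$. There is a constant $C$ such that (A) and (B) hold with probability tending to one.

(A) The density stays in a fixed compact subset of $U$ for $t\le NT$, and in $U'$ for $C\le t\le NT$.

(B) For $i,j\in I$ and $t\le NT$, we have $|\ip{f,\nu_i(t)-\nu_j(t)}|\le C(e^{-c_*t}+\e\log N)$.

Moreover, if $s_N\to\infty$ and $s_N\le\log^2N$, then for each $i\in I$, in probability,
\begin{equation}\label{layer}
\sup_{s_N\le t\le\log^2N}\Big|\ip{f,\nu_i(t)}-\sum_jw_j(h(0))\ip{f,\nu_j(0)}\Big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Stop the process when $h$ leaves a large compact subset of $U$. A birth of type $j$ at $x$ adds $(\delta_x-\nu_j)/(Nh_j+1)$ to $\nu_j$. A death at $x$ adds $-(\delta_x-\nu_j)/(Nh_j-1)$. For the column vector $v=(\ip{f,\nu_j})_{j\in I}$ this gives
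\[
dh=\theta(h)\,dt+dZ,\qquad dv=M(h)v\,dt+dZ'.
\]
Each of $Z,Z'$ is the sum of a drift of size $O(\e)$ and a martingale. The martingales have jumps $O(\e^2)$, and their predictable variations grow at rate $O(\e^2)$. By Bernstein's inequality for martingales, the oscillation of $(Z,Z')$ on a unit interval exceeds $\e\log N$ with probability at most $Ce^{-c\log^2N}$. With probability tending to one, this happens on none of the unit intervals up to time $NT$.

On this event, Gronwall's inequality shows that $h$ follows the flow within $o(1)$ on every interval of a fixed length. Compact subsets of $U$ are attracted uniformly to $\Omega$, so (A) follows and the stopping does not occur.

Now solve the linear equation for $v$ pathwise, integrating by parts on each unit interval. The interval $[n,n+1]$ contributes to $v(t)$ a vector of size $O(\e\log N)$. By \eqref{contr}, the coordinates of this vector differ by $O(e^{-c_*(t-n)}\e\log N)$. This proves (B). It also shows that $v(t)=\Pi(t)v(0)+o(1)$ for $t\le\log^2N$, where $\Pi$ is computed along the random path. For fixed $t'$ and all $t\ge t'$, each row of $\Pi(t)$ is within $Ce^{-c_*t'}$ of $e_1\Pi(t')$, and $\Pi(t')-\Pi(t',h(0))\to0$. Letting $t'\to\infty$ proves \eqref{layer}.
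\end{proof}

\subsection{Solutions of the Poisson equations}\label{sec:pde}

Place a neighbourhood of $\Omega$ in a flat torus $\TT$. Extend all coefficients smoothly to $\TT$, by interpolating with their values at one point and leaving them unchanged near $\Omega$. Then $\theta_\zeta,a_\zeta,M_\zeta$ are still affine in $\zeta$. For small $\zeta$, the functions $a_{\zeta,j}$ are bounded below, and \eqref{contr} holds for $M_\zeta$ along all paths in $\TT$.

Let $\ell$ and $V$ be the functions in Lemma \ref{lem:weight}, whose parameter $r$ is fixed in the next proof. Thus $\ell$ is a Lyapunov function for $\Omega$, and $V\ge0$ vanishes on $\{\ell\le2\}$ and is positive outside $\{\ell<3\}$. Let $\pi$ be a probability measure with a smooth density supported in $\{\ell<1\}$. For $\tau\ge0$ put
\[
L_{\zeta,\tau}f=\theta_\zeta\cdot\nabla f+\frac\tau2\sum_ja_{\zeta,j}\partial_j^2f+V\big(\pi(f)-f\big).
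\]
This generates a Feller process $Y$ on $\TT$, which is restarted from $\pi$ at rate $V$. The last term vanishes near $\Omega$, where the population lives.

We treat two operators together, and denote either one by $\T=\T_{\zeta,\tau}$:
\begin{align*}
\T f&=-L_{\zeta,\tau}f+\pi(f)&&\text{for scalar }f,\\
\T f&=-L_{\zeta,\tau}f-fM_\zeta&&\text{for balanced }f .
\end{align*}
For $\re\lambda>0$, a classical solution of $(\lambda+\T)f_\lambda=\varphi$ is given, respectively, by
\begin{equation}\label{prob}
f_\lambda=P_\lambda\varphi-\frac{\pi(P_\lambda\varphi)}{1+\lambda},\qquad
f_\lambda(h)=\E_h\int_0^\infty e^{-\lambda t}\varphi(Y_t)\Pi(t)\,dt .
\end{equation}
Here $P_\lambda\varphi(h)=\E_h\int_0^\infty e^{-\lambda t}\varphi(Y_t)\,dt$, and $\Pi$ is computed from $M_\zeta$ along $Y$.

\begin{proposition}\label{prop:aniso}
There are $\delta>0$ and Hilbert spaces $\mathcal H_k$, $k\in\mathbb Z$, with the following properties. They satisfy $H^{k+r+1}\subset\mathcal H_k\subset H^{k-r-1}$, where $H^s$ is the usual Sobolev space on $\TT$. Differential operators of order $j$ are bounded from $\mathcal H_k$ to $\mathcal H_{k-j}$. For $|\zeta|,|\lambda|<\delta$, $0\le\tau<\delta$ and $0\le k\le12$, the closure of $\lambda+\T_{\zeta,\tau}$ in $\mathcal H_k$ is invertible, and the inverses are uniformly bounded.
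\end{proposition}

\begin{proof}
\emph{Step 1: the spaces.} Let $\omega$ be the weight in Lemma \ref{lem:weight}, and let $\mathsf H_\zeta$ be the Hamiltonian vector field of $\theta_\zeta(h)\cdot\xi$. Write $\ip\xi=(1+|\xi|^2)^{1/2}$ and $\ip D=(1-\Delta_\TT)^{1/2}$. Let $\Psi^{s+}$ denote the pseudodifferential operators of order $s+\kappa$ for every $\kappa>0$.

We use the following facts from the calculus of variable order \cite{FRS,FS}. There is an invertible pseudodifferential operator $A$ with principal symbol $e^\omega$. Let $A_k=\ip D^kA$. If $P$ is a differential operator of order $j$, then $A_kPA_k^{-1}-P\in\Psi^{(j-1)+}$. Moreover,
\[
A_k(\theta_\zeta\cdot\nabla)A_k^{-1}=\theta_\zeta\cdot\nabla-\Op\big(\mathsf H_\zeta(\omega+k\log\ip\xi)\big)\mod\Psi^{-1+}.
\]
Define $\mathcal H_k=A_k^{-1}L^2$, with norm $\|f\|_k=\|A_kf\|_{L^2}$. The stated embeddings and mapping properties follow. Also, $\mathcal H_k$ embeds compactly in $\mathcal H_{k-1}$, and the standard mollifications of $f\in\mathcal H_k$ converge to $f$ in $\mathcal H_k$.

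\emph{Step 2: an energy estimate.} Let $\Theta=b\ip D^{-3/2}\theta_\zeta\cdot\nabla$, which has order $-1/2$. Fix $b>0$ so small that $\|\Theta\|_{L^2\to L^2}\le1/2$. Let $-1\le k\le12$ and $\re\lambda\ge-1$. For smooth $f$, put $v=A_kf$ and
\[
\mathcal Q=\re\big(A_k(\lambda+\T)f,\ (1-\Theta)v\big)_{L^2}.
\]
We list the contributions to $\mathcal Q$, writing $\|v\|$ for the $L^2$ norm.
\begin{itemize}
\item The term $-\theta_\zeta\cdot\nabla v$ contributes $\frac12((\operatorname{div}\theta_\zeta)v,v)+b\|\ip D^{-3/4}\theta_\zeta\cdot\nabla v\|^2$.
\item The diffusion term contributes at least $\tau(c\|v\|^2_{H^1}-C_r\|v\|^2_{H^{3/4}})\ge-C_r\tau\|v\|^2$.
\item The weight and the potential $V$ contribute $\re(\Op(\mathsf H_\zeta\omega+V)v,v)$.
\item The terms $\lambda$, $M_\zeta$ and $k\mathsf H_\zeta\log\ip\xi$ contribute at least $-C\|v\|^2$, with $C$ independent of $r$.
\end{itemize}
What remains comes from the terms involving $\pi$, which are smoothing, from the remainders in $\Psi^{-1+}$, and from pairing operators in $\Psi^{0+}$ with $\Theta v$. It is bounded by $C_r(1+|\lambda|)\|v\|^2_{H^{-1/8}}$.

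The real symbol $\mathsf H_\zeta\omega+V+b(\theta_\zeta\cdot\xi)^2\ip\xi^{-3/2}$ lies in the class $S^{1/2}_{1,0}$. By Lemma \ref{lem:weight} it is at least $c_1r$ for large $|\xi|$. The sharp G\aa rding inequality therefore gives
\[
\mathcal Q\ge(c_1r-C-C_r\tau)\|v\|^2-C_r(1+|\lambda|)\|v\|^2_{H^{-1/8}} .
\]
Fix $r$ with $c_1r\ge C+2$, and then require $C_r\tau\le1$. By interpolation,
\begin{equation}\label{energy}
\|f\|_k\le C\|(\lambda+\T)f\|_k+C_\lambda\|f\|_{k-1},
\end{equation}
uniformly in small $(\zeta,\tau)$ and locally uniformly in $\lambda$. For real $\lambda>0$, the full contribution of $\lambda$ to $\mathcal Q$ is at least $\lambda\|v\|^2/2$. So for large real $\lambda$, \eqref{energy} holds without its last term.

\emph{Step 3: the Fredholm property.} By \eqref{energy}, the closure of $\lambda+\T$ has closed range and finite-dimensional kernel for $\re\lambda>-1$. It is injective for large real $\lambda$. For such $\lambda$ its range also contains every smooth function. When $\tau>0$ this is elliptic theory. When $\tau=0$, the semigroup $e^{-t\T}$ is a bounded perturbation of a transport semigroup, and so
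\begin{equation}\label{growth}
\|e^{-t\T}\varphi\|_{C^j}\le C_je^{C_jt}\|\varphi\|_{C^j}.
\end{equation}
For large $\lambda$, its Laplace transform thus lies in a space $C^j\subset\mathcal H_{k+1}$, and $\mathcal H_{k+1}$ is contained in the domain of the closure.

The index of a semi-Fredholm family is locally constant. Hence $\lambda+\T$ is Fredholm of index zero on $\re\lambda>-1$, and its inverse is meromorphic there. For smooth $\varphi$, analytic continuation from large $\lambda$ shows that $(\lambda+\T)^{-1}\varphi$ is given by \eqref{prob} on all of $\re\lambda>0$.

\emph{Step 4: invertibility at zero.} Let $\tau=0$. An orbit that never enters $\{\ell<3\}$ is almost surely restarted. After a restart, $Y$ follows the flow for ever, from a point with an absolutely continuous law. By (F1) and (F2),
\begin{equation}\label{abel}
\lambda P_\lambda\varphi\to\m_\zeta(\varphi)\quad\text{as }\lambda\downarrow0,\text{ boundedly and almost everywhere.}
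\end{equation}
So $\lambda f_\lambda\to0$ as a distribution in the scalar case. In the balanced case the same follows from \eqref{contr}. The singular Laurent coefficients of $(\lambda+\T)^{-1}$ at $0$ therefore vanish on smooth functions, and so they vanish. In particular $\T_{0,0}$ is invertible in $\mathcal H_k$ for $-1\le k\le12$.

\emph{Step 5: uniformity.} Let $k\ge0$. Suppose there are parameters $(\zeta_n,\tau_n,\lambda_n)\to0$ and smooth $f_n$ with $\|f_n\|_k=1$ and $\|(\lambda_n+\T_{\zeta_n,\tau_n})f_n\|_k\to0$. A subsequence converges to some $f$, weakly in $\mathcal H_k$ and strongly in $\mathcal H_{k-1}$. By \eqref{energy}, $f\ne0$. But $\T_{0,0}f=0$, and $f\in\mathcal H_k$ lies in the domain of the closure of $\T_{0,0}$ in $\mathcal H_{k-1}$. This contradicts Step 4. Hence $\|f\|_k\le C\|(\lambda+\T)f\|_k$ for all small parameters. Since the index is zero, the proposition follows.
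\end{proof}

Let $\RR_{\zeta,\tau}$ and $\K_{\zeta,\tau}$ be the inverses of $\T_{\zeta,\tau}$ in the scalar and the balanced case. Define
\[
\m_{\zeta,\tau}=\pi\circ\RR_{\zeta,\tau},\qquad w_{\zeta,\tau}=e_1+\K_{\zeta,\tau}(e_1M_\zeta),\qquad g^\alpha_{\zeta,\tau}=w_{\zeta,\tau}G^\alpha\one .
\]
With the subscripts suppressed, we have
\begin{equation}\label{poisson}
L\RR\varphi=-\varphi+\m(\varphi),\qquad L\K c+(\K c)M=-c,\qquad Lw+wM=0,\qquad w\one=1 .
\end{equation}
For $\tau>0$, integrating the first equation shows that $\m_{\zeta,\tau}$ is the invariant probability measure of $Y$. For $\tau=0$, \eqref{prob} and \eqref{abel} show that $\m_{\zeta,0}=\m_\zeta$ on smooth functions. By mollification this equality extends to continuous functions in $\mathcal H_0$. The operator $\K_{\zeta,\tau}$ is given by \eqref{prob} with $\lambda=0$, so it is uniformly bounded in the supremum norm. On $\{\ell\le2\}$ we have $w_{\zeta,0}=w_\zeta$, and $\K_{0,0}$ agrees with \eqref{wK}.

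The operator $\T_{\zeta,\tau}:\mathcal H_k\to\mathcal H_{k-2}$ is a polynomial in $(\zeta,\tau)$. Apply the identity $\T_1^{-1}-\T_2^{-1}=\T_1^{-1}(\T_2-\T_1)\T_2^{-1}$ once, and then twice. For $4\le k\le12$ this gives:
\begin{itemize}
\item[(P)] As maps $\mathcal H_k\to\mathcal H_{k-2}$, the operators $\RR_{\zeta,\tau}$ and $\K_{\zeta,\tau}$ are Lipschitz in $(\zeta,\tau)$. As maps $\mathcal H_k\to\mathcal H_{k-4}$, they are affine in $(\zeta,\tau)$ up to $O(|\zeta|^2+\tau^2)$.
\end{itemize}
Therefore $\m_{\zeta,\tau}(g_{\zeta,\tau})$ is affine up to $O(|\zeta|^2+\tau^2)$. At $\tau=0$ it equals $S(\zeta)$. So $S$ is differentiable at $0$, and by Assumption \ref{as2},
\begin{equation}\label{response}
\m_{\zeta,\tau}(g_{\zeta,\tau})=R\zeta+O(|\zeta|^2+\tau).
\end{equation}

We now take $(\zeta,\tau)=(\e y,\e^2)$, where $y$ ranges over a fixed closed ball containing $z(E)$. We indicate this choice by the subscript $\e$, and the choice $(0,0)$ by the subscript $0$. All estimates below are uniform in $y$. Let $\Sc$ be the algebra of families of smooth functions $\varphi_\e(h,y)$ such that
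\[
(\e\partial_h)^i\partial_y^j\varphi_\e=\tO(1)\quad\text{for all multi-indices }i,j .
\]

\begin{lemma}\label{lem:sup}
(A) There is $J$ such that, for every $\kappa\in(0,1)$,
\[
\|\RR_\e\varphi\|_\infty\le C_\kappa\|\varphi\|_\infty^{1-\kappa}\big(\e^{-J}\|\varphi\|_{C^J}\big)^\kappa .
\]

(B) The operators $\RR_\e$ and $\K_\e$ preserve $\Sc$.

(C) We have $w_\e\to w_0$ uniformly, and $\K_\e c\to\K_0c$ uniformly for every continuous balanced $c$. There is $c_0\in(0,1)$ such that $(\e\partial_h)^i\partial_y^jw_\e=\tO(\e^{c_0})$ for $(i,j)\ne0$.
\end{lemma}

\begin{proof}
(A) Let $f_\lambda=(\lambda+\T_\e)^{-1}\varphi$ for $|\lambda|<\delta$. Proposition \ref{prop:aniso} bounds $\|f_\lambda\|_{H^{-r-1}}$ by $C\|\varphi\|_{H^{r+1}}$. Iterating the elliptic estimate $\e^2\|f_\lambda\|_{H^{s+2}}\le C(\|\varphi\|_{H^s}+\|f_\lambda\|_{H^{s+1}})$ gives $\|f_\lambda\|_\infty\le C\e^{-J}\|\varphi\|_{C^J}$ for some $J$.

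The function $\lambda\mapsto f_\lambda(h)-f_\lambda(h')$ is holomorphic. By \eqref{prob}, it is bounded by $2\|\varphi\|_\infty/t$ on the line $\re\lambda=t>0$. Consider the domain $\{|\lambda|<\delta/2,\ \re\lambda<t\}$. The harmonic measure of its circular boundary, seen from $0$, tends to zero with $t$. Fix $t$ so that this measure is at most $\kappa$. The two-constants theorem then gives the stated bound for $f_0(h)-f_0(h')$. Since $|\pi(f_0)|=|\m_\e(\varphi)|\le\|\varphi\|_\infty$, it holds for $f_0$ as well.

(B) Let $\varphi\in\Sc$ and $f=\T_\e^{-1}\varphi$. Then $\|f\|_\infty=\tO(1)$, by (A) or by the boundedness of $\K_\e$. Lemma \ref{lem:bern}, with the terms involving $\pi(f)$ moved into the source, bounds the derivatives in $h$. The derivatives in $y$ follow by induction from $\T_\e\partial_yf=\partial_y\varphi-(\partial_y\T_\e)f$. Indeed, $\partial_y\T_\e$ is a polynomial in $\e\partial_h$ with uniformly smooth coefficients.

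(C) For smooth balanced $c$, let $\K^tc=\int_0^te^{-u\T_0}c\,du$. By \eqref{contr} and \eqref{growth}, we have $\T_0\K^tc=c+O(e^{-c_*t})$ and $\|\K^tc\|_{C^j}\le C_je^{C_jt}$. Applying $\K_\e$ to $c-\T_\e\K^tc$ gives
\[
\|\K_\e c-\K^tc\|_\infty\le C(e^{-c_*t}+\e e^{Ct}).
\]
This also holds for $\e=0$. It proves the convergence for smooth $c$, and hence for continuous $c$. With $w^t=e_1+\K^t(e_1M_0)$ we obtain
\begin{equation}\label{approx}
\|w_\e-w^t\|_\infty\le C(e^{-c_*t}+\e e^{Ct}),\qquad\|w^t\|_{C^j}\le C_je^{C_jt}.
\end{equation}
Take $t$ to be a small multiple of $\log(1/\e)$. For each $h$, the function $(\xi,y)\mapsto w_\e(h+\e\xi,y)$, $|\xi|\le1$, then differs from the constant $w^t(h)$ by $O(\e^{c_0})$, for some $c_0\in(0,1)$. By (B), all its derivatives are $\tO(1)$. Interpolation between $C^0$ and $C^j$, with $j$ arbitrarily large, finishes the proof.
\end{proof}

By \eqref{approx} with $\e=0$ and interpolation, $w^t\to w_0$ in some H\"older norm. In particular $g$ is H\"older continuous on $\Omega$. Now define
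\[
\hat g^\alpha=g^\alpha_\e-\m_\e(g^\alpha_\e),\qquad u^\alpha=\RR_\e\hat g^\alpha .
\]
Both belong to $\Sc$, and $L_\e u^\alpha=-\hat g^\alpha$.

\begin{lemma}\label{lem:avg}
(A) We have $\m_\e(\varphi)\to\m(\varphi)$ for every continuous $\varphi$.

(B) Let $v$ be one of $\e\partial_ju^\alpha$, $\e^3\partial_j^3u^\alpha$ and $\partial_{y_\beta}u^\alpha$. If $\varphi$ is smooth, and $c$ is smooth and balanced, then $\m_\e(v\varphi)=O(\e)$ and $\m_\e(\varphi\,\K_\e(vc))=O(\e)$.

(C) We have $\m_\e(\hat g^\alpha u^\beta+\hat g^\beta u^\alpha)\to\Sigma_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Part (A) follows from (P) and the density of smooth functions.

The function $u^\alpha$ is bounded in $\mathcal H_{12}$. By (P) it is Lipschitz in $\zeta=\e y$ with values in $\mathcal H_8$. Hence $\|v\|_8=O(\e)$ in all three cases. Since $\m_\e$ and $\K_\e$ are uniformly bounded on $\mathcal H_8$, this proves (B).

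For (C), let $g^{t,\alpha}=w^tG^\alpha\one$. Increase $J$ so that the $C^J$ norm of a function controls both its $\mathcal H_{12}$ norm and its norm as a multiplier on $\mathcal H_k$, $0\le k\le12$. By \eqref{approx}, we can choose $t$ to be so small a multiple of $\log(1/\e)$ that $\|g^t\|_{C^J}\le C\e^{-1/4}$ and $\|g_\e-g^t\|_\infty\le C\e^c$.

We make two replacements in the expression in (C). First we replace $g_\e$ by $g^t$. By Lemma \ref{lem:sup}(A), this costs $\tO(\e^c)$. Then we replace $\RR_\e,\m_\e$ by $\RR_0,\m$. By (P), this costs $O(\e\|g^t\|_{C^J}^2)=O(\e^{1/2})$.

For smooth $\varphi,\varphi'$ with $\m$-mean zero, \eqref{prob} gives
\[
\m(\varphi\RR_0\varphi'+\varphi'\RR_0\varphi)=\lim_{\lambda\downarrow0}\int_0^\infty e^{-\lambda s}\m(\varphi\,\varphi'\circ\psi_s+\varphi'\,\varphi\circ\psi_s)\,ds=\Sigma(\varphi,\varphi').
\]
The last equality holds because the integral is $\lambda^2$ times the Laplace transform of the covariance in (F3). Finally, $g^t\to g$ in a H\"older norm, so (F3) gives (C).
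\end{proof}

\subsection{Fleming--Viot convergence}

We restart the process at fast time $\log^2N$. Define
\[
y=\ip{z,\nu_1},\qquad\eta_i=\e^{-1}(\nu_i-\nu_1),\qquad\bar\nu=\sum_iw_{\e,i}(h,y)\nu_i,\qquad X_f=\ip{f,\bar\nu}.
\]
Let $\ip{f,\eta}$ be the column vector $(\ip{f,\eta_i})_{i\in I}$. We adjoin a variable $W$, starting at $0$, with
\[
dW=\e\,\hat g(h,y)\,dt .
\]
Let $\A$ be the generator of the enlarged process in fast time, and let $\Gamma(X,X')=\A(XX')-X\A X'-X'\A X$.

In each computation below only finitely many functions $f\in\D$ occur. Call a state \emph{good} if $\ell(h)\le1$ and $|\ip{f,\eta}|\le\log^2N$ for these $f$. By Lemma \ref{lem:fast}, the state is good up to time $NT$ with probability tending to one. All error terms are uniform over good states. We write $w$ for $w_\e$. Covariances and cylinder functions are evaluated at $\bar\nu$. Note that $y=\ip{z,\bar\nu}+\tO(\e)$.

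\begin{lemma}\label{lem:elem}
For $\varphi\in\Sc$, $f,f'\in\D$ and $i,j\in I$,
\begin{align}
\A\ip{f,\nu_j}&=\e\big(M_{\e y}\ip{f,\eta}\big)_j+\e\sum_{i,\alpha}G^\alpha_{ji}\ip{(z_\alpha-y_\alpha)(f-X_f),\nu_i}\notag\\
&\qquad+\e^2\sum_\alpha(G'^\alpha\one)_j\Cov(z_\alpha,f)+\e^2\ip{B_jf,\bar\nu}+\tO(\e^3),\label{e1}\\
\Gamma(\ip{f,\nu_i},\ip{f',\nu_j})&=\e^2\delta_{ij}a_jh_j^{-2}\Cov(f,f')+\tO(\e^3),\label{e2}\\
\Gamma(\varphi,\ip{f,\nu_j})&=\tO(\e^2),\label{e3}\\
\A\varphi&=L_\e\varphi+\e\,\mathcal U\varphi+\tO(\e^2).\label{e4}
\end{align}
Here
\[
\mathcal U\varphi=\e\,b\cdot\nabla_h\varphi+\frac{\e^3}6\sum_j\theta_j\partial_j^3\varphi+b'\cdot\nabla_y\varphi ,
\]
where $b,b'$ are affine in $\ip{z,\eta}$. Their coefficients are finite sums of products of a smooth function of $h$ and a cylinder function. If $\varphi$ is a component of $w$, then $\mathcal U\varphi=\tO(\e^{c_0})$, and the errors in \eqref{e3} and \eqref{e4} are $\tO(\e^{2+c_0})$.
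\end{lemma}

\begin{proof}
In fast time, births of type $j$ with a parent of type $i$ in $dx$ occur at rate
\[
Nh_i\nu_i(dx)\big[\beta_{ij}+\e y\cdot\beta^{(1)}_{ij}+\e(z(x)-y)\cdot\beta^{(1)}_{ij}+\e^2z(x)\cdot\beta^{(2)}_{ij}\big].
\]
Such a birth changes $\ip{f,\nu_j}$ by $(f(x)-\ip{f,\nu_j})/(Nh_j+1)$. Deaths are similar. Summing the increments gives \eqref{e1}, with $\ip{f,\nu_j}$ in place of $X_f$. The replacement costs $\tO(\e^3)$, because $X_f-\ip{f,\nu_j}$ and $\ip{z-y,\nu_i}$ are both $\tO(\e)$. Summing products of increments gives \eqref{e2}. Migration contributes only $\tO(\e^4)$ to the covariations.

The same computation shows that the births of type $j$ and the deaths of type $j$ \emph{separately} give $\ip{f,\nu_j}$ a drift $\tO(\e)$. At such an event the increment of $\varphi$ is $\pm\e^2\partial_j\varphi+\tO(\e^2)$. Its leading part is $\tO(\e)$ and does not depend on the individual involved. The total event rate is $O(\e^{-2})$, and the jumps of $\ip{f,\nu_j}$ are $O(\e^2)$. This proves \eqref{e3}.

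For \eqref{e4}, split an increment as
\[
[\varphi(h',y)-\varphi(h,y)]+[\varphi(h',y')-\varphi(h',y)].
\]
Since $\ip{z,\nu_i}=y+\e\ip{z,\eta_i}$, the drift of $h$ is $\theta_{\e y}+\e^2b+\tO(\e^3)$, with $b$ of the stated form. The coordinate $h_j$ jumps by $\pm\e^2$ at total rate $\e^{-2}(a_{\e y,j}+\tO(\e^2))$. Expand the first bracket to third order. The fourth-order remainder contributes $\tO(\e^{-2}\e^8\e^{-4})=\tO(\e^2)$. Since $V(h)=0$, we obtain $L_\e\varphi$ and the first two terms of $\e\,\mathcal U\varphi$.

The second bracket is $\nabla_y\varphi(h',y)\cdot(y'-y)+\tO(\e^4)$. By the argument used for \eqref{e3}, replacing $h'$ by $h$ here costs $\tO(\e^2)$ in total. Including migration, we obtain $\nabla_y\varphi\cdot\A y+\tO(\e^2)$, and $\A y=\e b'+\tO(\e^2)$ by \eqref{e1}. This proves \eqref{e4}.

All error terms involve only derivatives of $\varphi$ of positive order. The last assertion therefore follows from Lemma \ref{lem:sup}(C).
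\end{proof}

\begin{proposition}\label{prop:test}
For every cylinder function $F$ there are functions $F^N$ of the state such that, uniformly over good states,
\[
F^N-F(\nu_1,W)\to0,\qquad\e^{-2}\A F^N-\mathbf AF(\nu_1,W)\to0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the weighted measure.} Since $w\one=1$ and $L_\e w=-wM_{\e y}$, Lemma \ref{lem:elem} gives
\[
\sum_j(\A w_j)\ip{f,\nu_j}=\e(\A w)\ip{f,\eta}=-\e\,wM_{\e y}\ip{f,\eta}+\tO(\e^{2+c_0}).
\]
In $\A X_f$ this cancels the contribution of the first term of \eqref{e1}. Let $c^\alpha=wG^\alpha-g_\e^\alpha w$. This vector is balanced, and
\[
\sum_i(wG^\alpha)_i\nu_i=g^\alpha_\e\bar\nu+\e\sum_ic^\alpha_i\eta_i .
\]
By \eqref{response}, $g_\e=\hat g+\e Ry+O(\e^2)$. Consequently
\[
\A X_f=\e\,\hat g\cdot\Cov(z,f)+\e^2\,\Xi(f)+\tO(\e^{2+c_0}),
\]
where
\begin{align*}
\Xi(f)={}&\sum_jw_j\ip{B_jf,\bar\nu}+\sum_\alpha\big(wG'^\alpha\one+(Ry)_\alpha\big)\Cov(z_\alpha,f)\\
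&+\sum_\alpha c^\alpha\ip{(z_\alpha-y_\alpha)(f-X_f),\eta}.
\end{align*}

The jumps of $w$ are balanced and of size $\tO(\e^{1+c_0})$. So a jump of $X_f$ differs by $\tO(\e^{2+c_0})$ from the sum of the jumps of the $\ip{f,\nu_j}$ with weights $w_j$. With $\gamma_\e=\sum_jw_j^2a_j/(2h_j^2)$, equations \eqref{e2} and \eqref{e3} give
\[
\Gamma(X_f,X_{f'})=2\e^2\gamma_\e\Cov(f,f')+\tO(\e^{2+c_0}),\qquad\Gamma(\varphi,X_f)=\tO(\e^{1+c_0})
\]
for $\varphi\in\Sc$. The jumps of $X_f$ are $O(\e^2)$. By Taylor's formula, every cylinder function satisfies
\begin{equation}\label{AF}
\A F=\e\sum_\alpha\hat g^\alpha\W_\alpha F+\e^2\Xi_F+\tO(\e^{2+c_0}),\qquad\Gamma(\varphi,F)=\tO(\e^{1+c_0}),
\end{equation}
where $\Xi_F=\gamma_\e\sum_{k,l}\Phi_{kl}\Cov(f_k,f_l)+\sum_k\Phi_k\Xi(f_k)$.

\emph{Step 2: the first corrector.} Let $F_1=\sum_\alpha u^\alpha\W_\alpha F$. By \eqref{e4}, \eqref{AF} and $L_\e u^\alpha=-\hat g^\alpha$,
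\begin{equation}\label{first}
\e^{-2}\A(F+\e F_1)=\Xi_F+\sum_\alpha(\mathcal Uu^\alpha)\W_\alpha F+\sum_{\alpha,\beta}u^\alpha\hat g^\beta\,\W_\beta\W_\alpha F+\tO(\e^{c_0}).
\end{equation}

\emph{Step 3: two averaging rules.} Write $Z\simeq Z'$ if there is a function $\chi=\tO(1)$ of the state such that $Z+\A\chi-Z'\to0$ uniformly over good states. Let $\tilde F$ be a bounded cylinder function, let $\varphi\in\Sc$, and let $c$ be balanced with entries in $\Sc$. Then
\begin{align}
\varphi\tilde F&\simeq\m_\e(\varphi)\tilde F,\label{r1}\\
c\ip{f,\eta}\tilde F&\simeq\sum_\beta\m_\e\big((\K_\e c)G^\beta\one\big)\Cov(z_\beta,f)\tilde F.\label{r2}
\end{align}
For \eqref{r1}, take $\chi=(\RR_\e\varphi)\tilde F$ and use Lemma \ref{lem:sup}(B), \eqref{poisson}, \eqref{e4} and \eqref{AF}.

For \eqref{r2}, let $\hat c=\K_\e c$. Since $\hat c$ is balanced, \eqref{e1} gives
\[
\hat c\,\A\ip{f,\eta}=\hat c\,M_{\e y}\ip{f,\eta}+\sum_\beta\hat c\,G^\beta\one\Cov(z_\beta,f)+\tO(\e).
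\]
Also $\A\hat c=-c-\hat cM_{\e y}+\tO(\e)$, and $\Gamma(\hat c_j,\ip{f,\eta_j})=\tO(\e)$ by \eqref{e3}. The jumps of $\hat c\ip{f,\eta}$ are $\tO(\e)$, so $\Gamma(\hat c\ip{f,\eta},\tilde F)=\tO(\e)$. Hence
\[
\A\big(\hat c\ip{f,\eta}\tilde F\big)=\Big(-c\ip{f,\eta}+\sum_\beta\hat c\,G^\beta\one\Cov(z_\beta,f)\Big)\tilde F+\tO(\e),
\]
and \eqref{r2} follows from \eqref{r1}.

\emph{Step 4: identification.} We apply these rules to the three terms of \eqref{first}.

Since $\eta_1=0$, every linear form in $\ip{z_\alpha,\eta}$ can be written with a balanced row vector. By Lemma \ref{lem:avg}(B), the second term is therefore $\simeq0$.

The operators $\W_\alpha$ commute. By Lemma \ref{lem:avg}(C), the third term is $\simeq\frac12\sum\Sigma_{\alpha\beta}\W_\alpha\W_\beta F$.

In $\Xi_F$, the functions $w$, $\gamma_\e$, $c^\alpha$ and $\K_\e c^\alpha$ converge uniformly, by Lemma \ref{lem:sup}(C). By Lemma \ref{lem:avg}(A), the averages in \eqref{r1} and \eqref{r2} converge to the constants in \eqref{coef}. In particular, the last sum in $\Xi(f)$ is replaced by
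\[
\sum_{\alpha,\beta}K_{\alpha\beta}\Cov\big(z_\beta,(z_\alpha-\bar z_\alpha)(f-X_f)\big)=\Cov\big((z-\bar z)^TK(z-\bar z),f\big),
\]
where $\bar z=\ip{z,\bar\nu}$. Thus $\Xi_F\simeq\mathbf A^\circ F$.

Let $F_2=\tO(1)$ be the sum of the finitely many functions $\chi$ that were used, and put $F^N=F+\e F_1+\e^2F_2$. Since $\ip{f,\bar\nu}-\ip{f,\nu_1}=\tO(\e)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Return to the time scale of the model, on which the generator is $\e^{-2}\A$. Consider the process $(\nu_1,W)$ started at time $N^{-1}\log^2N$.

Fix a cylinder function $F$, and stop the process when the state first ceases to be good. The estimates of Proposition \ref{prop:test} remain valid one jump away from a good state. The stopped process
\[
F^N-\int_0^\cdot\e^{-2}\A F^N\,dt
\]
is a martingale, and its integrand is uniformly bounded. By Lemma \ref{lem:fast}, the stopping time exceeds any fixed $T$ with probability tending to one.

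The choice $F=(1+|W|^2)^{1/2}$ and optional stopping give compact containment for $W$. For bounded $F$, Theorem 3.9.4 of \cite{EK}, whose proof uses only $F$ and $F^2$, shows that the real processes $F(\nu_1,W)$ are tight. By Theorem 3.9.1 of \cite{EK}, the processes $(\nu_1,W)$ are tight. Their jumps tend to zero, so every limit point is continuous.

The function $\mathbf AF$ is bounded and continuous. Proposition \ref{prop:test} therefore shows that every limit point solves the martingale problem for $\mathbf A$. By \eqref{layer} and the continuity of $w$ on $U$, its initial law is that of $\sum_iw_i(h(0))\nu_i(0)$. By Proposition \ref{prop:uniq}, the whole sequence converges.

By Lemma \ref{lem:fast}(B), the processes $\nu_2,\dots,\nu_p$ converge jointly to the same limit. It remains to replace the time shift $N^{-1}\log^2N$ by $t_N$. When $t_N$ is the larger of the two, this is justified by the continuity of the limit. When it is the smaller, we also use \eqref{layer} with $s_N=Nt_N$.
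\end{proof}

\appendix
\section{Appendix}

The first lemma constructs an escape function in the sense of \cite{FS}. The construction starts from a quadratic form that increases along the flow, a device due to Lewowicz \cite{Lew}.

By \cite{Wil}, there is a smooth proper function $\ell\ge0$ on $U$ that vanishes exactly on $\Omega$ and satisfies $\theta\cdot\nabla\ell<0$ elsewhere. Multiplying $\ell$ by a large constant makes $\{\ell\le4\}$ as small a neighbourhood of $\Omega$ as we wish. We regard this set as a subset of $\TT$.

\begin{lemma}\label{lem:weight}
After such a rescaling of $\ell$, there are $c_1,\delta>0$ and smooth functions $m$ and $n$ on $T^*\TT\setminus0$ with the following properties. They are homogeneous in $\xi$ of degrees $0$ and $1$, with $|m|\le1$ and $n>0$. For $r\ge1$, let $\omega$ be a smooth function equal to $rm\log n$ for $|\xi|\ge1$. Then there is a smooth $V\ge0$, zero on $\{\ell\le2\}$ and positive outside $\{\ell<3\}$, such that for every $b>0$,
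\[
\mathsf H_\zeta\omega+V+b(\theta_\zeta\cdot\xi)^2\ip\xi^{-3/2}\ge c_1r
\]
for all $h\in\TT$, $|\zeta|\le\delta$ and $|\xi|\ge C(r,b)$.
\end{lemma}

\begin{proof}
Let $\xi(t)$ be the covector at time $t$ under the flow of $\mathsf H_0$ started from $(h,\xi)$. Put
\[
\mathsf q(h,\xi)=\int_0^T\big(|\xi(t)|^2-|\xi(-t)|^2\big)dt,
\]
so that $\mathsf H_0\mathsf q=|\xi(T)|^2+|\xi(-T)|^2-2|\xi|^2$. Over $\Omega$, the bundle $\{\theta\cdot\xi=0\}$ is the sum of a uniformly expanding and a uniformly contracting subbundle. For large $T$ we thus have $\mathsf H_0\mathsf q\ge2|\xi|^2$ on it. By continuity we can rescale $\ell$ and choose $\delta_0>0$ such that, for small $\zeta$,
\[
\mathsf H_\zeta\mathsf q\ge|\xi|^2\quad\text{on }\mathcal C=\{\ell\le4,\ |\theta\cdot\xi|\le\delta_0|\xi|\}.
\]
For small $\zeta$ we also have $|\theta_\zeta-\theta|\le\delta_0/2$, and $\theta_\zeta\cdot\nabla\ell<0$ on $\{1/2\le\ell\le4\}$.

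Let $\chi_1$ be smooth and odd, equal to $1$ on $[2,\infty)$, with $\chi_1'>0$ on $(-2,2)$. For a small $\delta_1>0$ define
\[
\hat{\mathsf q}=\mathsf q/|\xi|^2,\qquad m_0=\chi_1(\hat{\mathsf q}/\delta_1),\qquad n=(\mathsf q^2+\delta_1^2|\xi|^4)^{1/4}.
\]
On $\mathcal C$ we have $\mathsf H_\zeta\hat{\mathsf q}\ge1-C|\hat{\mathsf q}|$. So $\mathsf H_\zeta m_0\ge0$ on $\mathcal C$, and $\mathsf H_\zeta m_0\ge c$ on the part of $\mathcal C$ where $|\hat{\mathsf q}|\le\delta_1$. On the part where $|\hat{\mathsf q}|\ge\delta_1$,
\[
\operatorname{sign}(\mathsf q)\,\mathsf H_\zeta\log n\ge\frac{2|\hat{\mathsf q}|-C\delta_1^2}{4(\hat{\mathsf q}^2+\delta_1^2)}\ge\frac1{8|\hat{\mathsf q}|}\ge c .
\]
Hence $\mathsf H_\zeta(m_0\log n)\ge c_1>0$ on $\mathcal C$ for large $|\xi|$.

Let $\chi_2$ be smooth and nonincreasing, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Put $m=-1+\chi_2(\ell)(1+m_0)$, and $m=-1$ outside $\{\ell\le4\}$. On $\mathcal C$,
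\[
\mathsf H_\zeta m=\chi_2'(\ell)(\theta_\zeta\cdot\nabla\ell)(1+m_0)+\chi_2(\ell)\mathsf H_\zeta m_0\ge0 .
\]
So on the cone $|\theta\cdot\xi|\le\delta_0|\xi|$, for large $|\xi|$, we have $\mathsf H_\zeta\omega\ge c_1r$ over $\{\ell\le3\}$ and $\mathsf H_\zeta\omega\ge-Cr$ elsewhere. Choose $V\ge(C+c_1)r$ outside $\{\ell<3\}$. The inequality then holds on this cone.

Off the cone, $\mathsf H_\zeta\omega\ge-Cr\log|\xi|$ and $(\theta_\zeta\cdot\xi)^2\ip\xi^{-3/2}\ge c|\xi|^{1/2}$. The inequality follows there too for large $|\xi|$.
\end{proof}

The second lemma is proved by Bernstein's method. Let $\|f\|_{J,\e}=\sum_{j\le J}\e^j\|\nabla^jf\|_\infty$.

\begin{lemma}\label{lem:bern}
Let $L^\circ=\theta_{\e y}\cdot\nabla+\frac12\e^2\sum_ja_{\e y,j}\partial_j^2$. Let $Z$ be a matrix function on $\TT$ whose derivatives of each order are bounded uniformly in $\e$. If a smooth row vector $f$ satisfies $L^\circ f+fZ=\varphi$, then
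\[
\|f\|_{J,\e}\le C_J\big(\|f\|_\infty+\|\varphi\|_{J,\e}\big).
\]
\end{lemma}

\begin{proof}
Normalize so that $\|f\|_\infty+\|\varphi\|_{J,\e}=1$, and let $E_j=\e^j|\nabla^jf|$. Differentiating the equation $j\le J$ times gives
\[
\e^j|L^\circ\nabla^jf|\le C(1+E_1+\dots+E_j+\e E_{j+1}).
\]
By ellipticity and Young's inequality,
\[
L^\circ E_j^2\ge cE_{j+1}^2-C(1+E_1^2+\dots+E_j^2).
\]
For a small fixed $b>0$, the function $P=\sum_{j=0}^Jb^jE_j^2$ therefore satisfies $L^\circ P\ge cP-C$. At a maximum of $P$ we have $L^\circ P\le0$. Hence $P\le C$.
\end{proof}

\end{document}
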